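\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\tF}{\widetilde F}
\newcommand{\hF}{\widehat F}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Cyclic covers and skein positivity for $I$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a trace formula that computes products of curves on a surface in an infinite cyclic cover. We deduce that the positivity of the band and bracelet bases extends from thickened orientable surfaces to twisted $I$-bundles over non-orientable ones. The argument is elementary and gives a subtraction-free recursion for all structure constants of the band basis, closed surfaces included.
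\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an oriented surface, stacking turns the skein module of Przytycki~\cite{Prz} and Turaev~\cite{Tur} into an algebra. Frohman and Gelca~\cite{FG} discovered that for the torus this algebra has a basis with structure constants in $\N[A^{\pm1}]$. Following Fock and Goncharov~\cite{FoG}, Thurston~\cite{Thu} studied two candidates for other surfaces. These are the \emph{bracelets} and the \emph{bands}, in which $k$ parallel copies of a curve are replaced by the Chebyshev polynomial $T_k$, respectively $S_k$. He proved that bracelets are positive at $A=1$. L\^e, Thurston and Yu~\cite{LTY} showed that the two candidates are extremal, and Bousseau~\cite{Bou} settled the case of bracelets on the one-holed torus and the four-holed sphere.

Queffelec~\cite[Theorem 4.7]{Que} then proved that bands are positive on every oriented surface except the torus, using the functoriality of Khovanov homology for foams. For surfaces with boundary, Mandel and Qin~\cite{MQ} proved that bracelets are positive, and Qin and Shen~\cite{QS} identified bands with the common triangular basis. Most recently, Arthamonov, Sarafannikov and Solovyev~\cite{ASS} deduced from Queffelec's theorem that bracelets are positive on closed surfaces too.

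All these results require orientability. For non-orientable surfaces, the positivity results we know of concern Laurent expansions in commutative quasi-cluster algebras~\cite{DP,Wil}. Moreover, on closed surfaces of higher genus the known proofs give no combinatorial description of the structure constants (see~\cite{BMPSW,WW} for algorithms on small surfaces). The present paper addresses both points.

A surface $F$ is the base of an oriented $I$-bundle, whose horizontal boundary is the orientation double cover $\hF$. The skein module $\Sk(F)$ of this bundle is thus a module over the skein algebra $\Sk(\hF)$. When $F$ is orientable, this is the action of the skein algebra on itself from both sides. In Definition~\ref{def:bases} we extend the bands $\bS_\alpha$ and the bracelets $\bT_\alpha$ to $\Sk(F)$. Curves that bound a M\"obius band turn out to require Chebyshev polynomials of the \emph{third} kind.

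\begin{theorem}\label{thm:main}
Let $F$ be a compact connected surface, orientable or not, with $\partial F\neq\emptyset$ or $\chi(F)<0$. For all closed multicurves $\omega\subset\hF$ and $\alpha\subset F$,
\[
\bS_\omega\cdot\bS_\alpha\in\sum_\beta\N[A^{\pm1}]\,\bS_\beta
\qquad\text{and}\qquad
\bT_\omega\cdot\bT_\alpha\in\sum_\beta\N[A^{\pm1}]\,\bT_\beta .
\]
The coefficients of the first expansion are given by the subtraction-free rule of Corollary~\ref{cor:rule}.
\end{theorem}

The main tool is a trace formula (Theorem~\ref{thm:trace}). To multiply $\alpha$ by a curve $\gamma$, pass to an infinite cyclic cover to which $\gamma$ lifts, and resolve the lifts of $\gamma$ one after the other. Halfway through, one sees a \emph{front}: a multicurve that looks like $\alpha$ near one end of the cover and like a term $\beta$ of the product near the other. We show that the coefficient of $\bS_\beta$ counts the fronts that advance by exactly one period when one more lift is resolved. This count is a sum of band structure constants for simpler diagrams. Iterating, we reach diagrams for which positivity is evident.

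The induction is modelled on Howie's towers of infinite cyclic covers~\cite{How}. The identity $\tr(XY)=\tr(YX)$ is used as in Williams's work on shift equivalence~\cite{Wms}. The proof for bands needs neither link homology nor cluster algebras, and the proof for bracelets uses in addition the reduction theorem of~\cite{ASS}.

Two things are left open. We say nothing about the Klein bottle, whose double cover is the torus. We also work at the decategorified level only, and do not extend the linearity of Khovanov complexes proved in~\cite{Que}.

\section{Curves and pencils}

Throughout, $\Lambda=\Z[A^{\pm1}]$, $\Lambda_+=\N[A^{\pm1}]$ and $\delta=-A^2-A^{-2}$. The surface $F$ is as in Theorem~\ref{thm:main}, and carries a hyperbolic metric with strictly convex boundary.

\subsection{Skein modules of $I$-bundles}

A \emph{multicurve} is a properly embedded $1$-manifold with no contractible circle, up to isotopy fixing the boundary. Arcs are allowed, since the induction will create them. We freely use the theorems of Baer and Epstein~\cite{Eps}: homotopic multicurves are isotopic, and two closed components with the same underlying geodesic cobound an annulus, unless one of them bounds a M\"obius band around the other.

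Let $\Sk(F)$ be the free $\Lambda$-module on multicurves. A \emph{diagram} is a generically immersed $1$-manifold with one smoothing of each crossing given the weight $A$, and the other the weight $A^{-1}$. Kauffman's state sum, in which contractible circles count for $\delta$, evaluates diagrams in $\Sk(F)$. It is invariant under the second and third Reidemeister moves. The span of the closed multicurves is the skein module of the oriented $I$-bundle over $F$, with the framing convention of~\cite[Theorem 2.1]{APS}.

A \emph{top curve} is a connected multicurve $\gamma\subset\hF$. We draw it as an immersed curve in $F$ with a local orientation of $F$ along it. If $\gamma$ and $\alpha$ have distinct endpoints, then $\gamma\cdot\alpha$ is the value of the diagram $\gamma\cup\alpha$, in which $\gamma$ passes over and the weights are read from its local orientation. At a self-crossing the two branches carry opposite orientations, so they prescribe the same weights. This describes the action of $\Sk(\hF)$ by stacking. In particular, top curves that are disjoint in $\hF$ commute.

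\subsection{Bands and bracelets}

We group the closed components of a multicurve according to their underlying geodesic, and call the groups \emph{pencils}. If the geodesic $y$ is two-sided, the pencil is $y^k$, and we call it \emph{annular} of weight $k$. If the geodesic $x$ is one-sided, let $d$ be the boundary of its neighborhood. The pencil is then $x^\epsilon d^m$ with $\epsilon\in\{0,1\}$, and we call it a \emph{M\"obius} pencil of weight $k=2m+\epsilon$. In the universal cover, a pencil of weight $k$ appears as strips of $k$ parallel lines.

For $z=w+w^{-1}$, put
\[
T_k(z)=w^k+w^{-k},\qquad S_k(z)=\frac{w^{k+1}-w^{-k-1}}{w-w^{-1}},\qquad V_k=S_k-S_{k-1}.
\]

\begin{definition}\label{def:bases}
The band $\bS_\alpha$ and the bracelet $\bT_\alpha$ are obtained from $\alpha$ by keeping its arcs and replacing its pencils as follows, with $xT_0(d)$ read as $x$.
\[
\begin{array}{c|ccc}
\text{pencil}& y^k& d^m& x\,d^m\\ \hline
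\text{band}& S_k(y)& V_m(d)& x\,S_m(d)\\
\text{bracelet}& T_k(y)& V_m(d)& x\,T_m(d)
\end{array}
\]
\end{definition}

Both families are bases, by unitriangularity. We call an element \emph{band-positive} or \emph{bracelet-positive} if its coordinates in the corresponding basis lie in $\Lambda_+$.

\begin{example}\label{ex:square}
Join each pair of opposite corners of a square by a ribbon. The four sides of the square then form a diagram with one crossing in each ribbon, and we let the horizontal sides pass over. If neither ribbon is twisted, we get two curves on the one-holed torus, with product
\[
A^2y_1^2+A^{-2}y_2^2+\partial+\delta=A^2S_2(y_1)+A^{-2}S_2(y_2)+\partial .
\]
Here $y_1,y_2$ are the diagonals and $\partial$ is the boundary curve. If the first ribbon is twisted, we get a single top curve $\gamma$ on the one-holed Klein bottle, and
\[
\gamma\cdot\emptyset=A^2d+A^{-2}y_2^2+\partial+\delta=A^2V_1(d)+A^{-2}S_2(y_2)+\partial .
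\]
So positivity would fail with $S_m(d)$ or $T_m(d)$ in place of $V_m(d)$.
\end{example}

We call a pair $(\gamma,\alpha)$ \emph{inert} if $\gamma$ is a closed top curve and the pair has a diagram without crossings. For closed $\gamma$, this means that its geodesic in $F$ crosses neither itself nor a geodesic of $\alpha$.

\begin{lemma}\label{lem:inert}
If $(\gamma,\alpha)$ is inert, then $S_k(\gamma)\bS_\alpha$ is a sum of bands. If the pairs $(\gamma_i,\alpha)$ are inert and the geodesics of the $\gamma_i$ do not cross in $F$, then $\prod_iT_{k_i}(\gamma_i)\,\bS_\alpha$ is a sum of bracelets.
\end{lemma}

\begin{proof}
One works in one pencil at a time. We have $V_{-m}=V_{m-1}$ and
\begin{gather*}
S_kS_m=\sum_{i=0}^{\min(k,m)}S_{m+k-2i},\qquad S_kV_m=\sum_{i=0}^kV_{m+k-2i},\\
T_kT_m=T_{m+k}+T_{|m-k|},\qquad T_kV_m=V_{m+k}+V_{m-k}.
\end{gather*}
Finally $S_m=T_m+T_{m-2}+\cdots$, where the last term is $T_1$ or $1$.
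\end{proof}

A \emph{cup diagram} on $k$ points of a line is a non-crossing partial matching with no unmatched point between two points matched to each other. On a pencil of weight $k$, we mean a cup diagram on its $k$ strands, required to be invariant under reversal in the M\"obius case. Removing the matched strands leaves a smaller pencil.

\begin{lemma}\label{lem:cups}
A pencil is the sum, over its cup diagrams, of the bands of the remaining pencils.
\end{lemma}

\begin{proof}
For $y^k$ this follows from $yS_r=S_{r+1}+S_{r-1}$: a new point either stays free or is matched to the last free point. A symmetric diagram on $2m+1$ points leaves the middle point free, so it amounts to a diagram on $m$ points. A symmetric diagram on $2m$ points amounts to a diagram on $m$ points, with $r$ free points say, of which the innermost $r-i$ are matched across the middle. This agrees with $S_r=\sum_{i=0}^rV_i$.
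\end{proof}

\section{A trace formula for cyclic covers}

In this section we fix a surjection $\varphi\colon\pi_1(F)\to\Z$ and a top curve $\gamma$. If $\gamma$ is closed, we assume $\varphi(\gamma)=0$ and fix a polynomial $P$ of degree $k$. If $\gamma$ is an arc, we take $P(\gamma)=\gamma$ and $k=1$. Write
\[
P(\gamma)\,\alpha=\sum_\beta h^\circ(\alpha,\beta)\,\beta,\qquad P(\gamma)\,\bS_\alpha=\sum_\beta h(\alpha,\beta)\,\bS_\beta .
\]

\subsection{Fronts}

Let $\tF\to F$ be the cover defined by $\varphi$, and let $\tau$ generate its deck group. We call \emph{north} the end of $\tF$ towards which $\tau$ pushes, and \emph{south} the other one. Choose a lift $\gamma_0$ of $\gamma$ and put $\gamma_n=\tau^n\gamma_0$. The full preimage of $\alpha$ is denoted $\ta$.

\begin{definition}
A \emph{prefront} from $\alpha$ to $\beta$ is a multicurve $f\subset\tF$ with boundary $\partial\ta\cup\bigcup_{n<0}\partial\gamma_n$ that coincides with $\ta$ near the north end and with $\tb$ near the south end. It is considered up to compactly supported isotopy. A \emph{hairpin} is a component that cuts off a half-plane. A \emph{front} is a prefront without hairpins.
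\end{definition}

The hairpins are the lines whose two ends have the same ideal endpoint in the universal cover. These two ends lie in one lifted pencil, because two axes of a discrete group that share an endpoint coincide. Every other component straightens to a geodesic. By the Baer--Epstein theorem in a large compact subsurface, a front is determined by its weighted family of geodesics. Thus the choice of representatives for $\alpha$ and $\beta$ is immaterial.

Multiplication by $P(\gamma_0)$ involves only finitely many closed pencils. So, replacing the closed pencils of $f$ by their bands, we can define finite expansions
\[
P(\gamma_0)f=\sum_gh^\circ(f,g)\,g,\qquad P(\gamma_0)\,\bS_f=\sum_gh(f,g)\,\bS_g .
\]
The whole computation takes place in any large enough compact, connected, $\pi_1$-injective subsurface $W\subset\tF$, which we call a \emph{window}. Hence the $h(f,g)$ are band structure constants of the pair $(\gamma_0,f\cap W)$ in $W$.

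\begin{lemma}\label{lem:invariant}
Take $\gamma$ empty. There is a front $f$ from $\alpha$ to $\beta$ with $\tau f=f$ if and only if $\alpha$ and $\beta$ are isotopic, and it is then unique.
\end{lemma}

\begin{proof}
The compact geodesics of such an $f$ have $\tau$-invariant weights, so they agree with those of $\ta$ and with those of $\tb$. There are finitely many non-compact geodesics, so each is preserved by a power of $\tau$. Each of them therefore covers a closed geodesic of $F$ and runs from south to north. It is then the axis of the line of $\ta$, and of the line of $\tb$, to which it is asymptotic. So $f$, $\ta$ and $\tb$ have the same weighted geodesics. Conversely, $\ta$ is an invariant front from $\alpha$ to itself.
\end{proof}

Write $f\to g$ if one passes from $f$ to $g$ in three steps: delete finitely many closed components; select a multicurve occurring in the product with $\gamma_0^j$ for some $j\le k$; delete finitely many closed components again. Note that $h(f,g)\ne0$ implies $f\to g$.

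\begin{lemma}\label{lem:normal}
Let $f$ be a front from $\alpha$ to $\beta$ with $f\to\tau f$.
\begin{enumerate}
\item Let $Z$ be the complement of a neighborhood of the south end, and $N$ a thin neighborhood of $\bigcup_{n<0}\gamma_n$. Then some representative of $f$ meets $Z\setminus N$ in a union of components of $\ta\cap(Z\setminus N)$.
\item The weights of the closed pencils of $f$ are bounded independently of $f$. The geodesics of the components deleted on the way from $f$ to $\tau f$ lie in a finite set $\mathcal O_0$ of $\tau$-orbits, also independent of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n$ large, $\tau^{-n}f$ coincides with $\ta$ on $Z$. Translates of the relation $f\to\tau f$ lead from $\tau^{-n}f$ to $f$, using $\gamma_{-n},\dots,\gamma_{-1}$ in turn. A multicurve that occurs in a product arises as a smoothing of any diagram of that product. We can thus perform all these steps by deletions and smoothings, with no isotopy in $Z$. This proves (1).

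Inside $Z$, the final curve and all the deleted components run along the graph formed by $\ta$ and $k$ parallel copies of each $\gamma_m$. Together they use each edge at most once. Choose a finite union $\eta$ of compact geodesic curves and arcs whose translates cut $\tF$ into discs. Let $c$ be the number of its intersections with the graph, in general position.

Since $Z$ is arbitrary, $f$ has geometric intersection number at most $c$ with every translate of $\eta$. This bounds the weights. Similarly, if $e$ is a deleted component, then $\sum_{j\ge1}i(\tau^{-j}e,\tau^l\eta)\le c$ for all $l$. Hence $\sum_{j\in\Z}i(e,\tau^j\eta)\le c$. This bounds the length of the geodesic of $e$, which leaves finitely many orbits.
\end{proof}

\subsection{The trace formula}

Call a pencil in $F$ \emph{moving} if $\varphi$ is non-zero on it, and \emph{resting} otherwise. Let $C(\alpha,\alpha')$ be the number of ways to put cup diagrams on the moving pencils of $\alpha$ so that $\alpha'$ remains. By Lemma~\ref{lem:cups}, $C^{-1}h^\circ C$ is the matrix of $P(\gamma)$ in the mixed basis where only the moving pencils are replaced by bands.

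\begin{proposition}\label{prop:mixed}
Only finitely many fronts $f$ from $\alpha$ to $\beta$ have $h^\circ(f,\tau f)\neq0$, and
\[
\theta(\alpha,\beta):=\sum_fh^\circ(f,\tau f)=(C^{-1}h^\circ C)(\alpha,\beta).
\]
If some term is non-zero, then $\beta$ has the same resting pencils as a smoothing of $\gamma^j\cup\alpha$ for some $j\le k$.
\end{proposition}

\begin{proof}
By linearity we may assume that $P(\gamma)=\gamma^j$, and we let $\gamma$ stand for these $j$ parallel copies.

\smallskip\noindent\textbf{Freezing the north.}
The \emph{time} of a crossing of the lifted diagram is the largest $n$ such that it lies on $\gamma_n$. Choose $t\colon\tF\to\R$ with $t\circ\tau=t+1$, equal to $n+\frac12$ at the crossings of time $n$, and positive on $\gamma_0$. This is possible because all crossings on $\gamma_0$ have non-negative time. We take the level $t=0$ generic. The diagram $E=\ta\cup\bigcup_{m<0}\gamma_m$ has no crossing in $\{t\ge0\}$.

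For $n\ge0$, consider the properly embedded $1$-manifolds with boundary $\partial E$ that equal $E$ on $\{t\ge n\}$, equal $\tb$ near the south end, and have no circle bounding a disc in $\{t<n\}$. Let $\mathcal B_n$ be the set of their classes under isotopies compactly supported in $\{t<n\}$. There are linear maps
\[
a_n\colon\Lambda\mathcal B_n\to\Lambda\mathcal B_{n+1},\qquad H_n\colon\Lambda\mathcal B_{n+1}\to\Lambda\mathcal B_n .
\]
The first one replaces by $\delta$ each circle bounding a disc in $\{t<n+1\}$. The second one is $H_n(b)=\tau^{-1}(\gamma_0\cdot b)$. It is well defined because all crossings of $\gamma_0\cup b$ lie in $\{t<n+1\}$ and $E\cup\gamma_0=\tau E$.

Put $K_n=H_na_n$. Then $K_{n+1}=a_nH_n$, as both sides resolve the same diagram. Now $a_n$ sends each basis element $b$ to a multiple of a single basis element $b^+$. The diagonal coefficients therefore satisfy
\[
\langle K_{n+1}b',b'\rangle=\sum_{b\,:\,b^+=b'}\langle K_nb,b\rangle .
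\]
The direct limit of the sets $\mathcal B_n$ is the set of prefronts. The limit of the $K_n$ is $f\mapsto\tau^{-1}(\gamma_0\cdot f)$, and each of its coefficients is reached at a finite stage. Consequently, if $K_0$ has finitely many non-zero diagonal coefficients, then so does the limit, and
\begin{equation}\label{eq:pre}
\tr K_0=\sum_{\text{prefronts }f}h^\circ(f,\tau f).
\end{equation}

\smallskip\noindent\textbf{Hairpins.}
The half-plane cut off by a hairpin contains nothing but hairpins. So the hairpins of a prefront $f$ define cup diagrams on the lifts of the moving pencils of $\alpha$ and $\beta$. They can be pushed arbitrarily far towards the ends. Hence $f$ is determined by these cup diagrams and its other components, and all its hairpins survive in every term of $\gamma_0\cdot f$.

Suppose $h^\circ(f,\tau f)\neq0$. Since $f$ and $\tau f$ have equally many hairpins, the cup diagrams are $\tau$-invariant. This says exactly that they come from cup diagrams on the moving pencils in $F$, because the stabilizer of a lifted M\"obius pencil reverses its strands. Removing the hairpins does not change $h^\circ(f,\tau f)$. Therefore the right-hand side of~\eqref{eq:pre} is $(C\theta C^{\mathsf T})(\alpha,\beta)$.

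For empty $\gamma$, the same argument and Lemma~\ref{lem:invariant} show that there are exactly $(CC^{\mathsf T})(\sigma,\beta)$ invariant prefronts from a multicurve $\sigma$ to $\beta$.

\smallskip\noindent\textbf{States.}
The operator $K_0$ glues on the part of the lifted diagram lying in $\{0\le t\le1\}$, and translates back. This part contains each crossing of $\gamma\cup\alpha$ once. So $K_0=\sum_sA^{w(s)}X_s$, where $s$ runs over the smoothings of $\gamma\cup\alpha$, $A^{w(s)}$ is the weight of $s$, and $X_s$ glues on one period of the lift of $s$.

Say that $s$ consists of a multicurve $\sigma$ and $r$ contractible circles. Apply the first step with $s$ in place of $\alpha$ and with $\gamma$ empty, so that $X_s$ plays the role of $K_0$. Now $H_n$ is a bijection of bases. Hence $b\mapsto b^+$ is a bijection between the basis eigenvectors of $K_n$ and those of $K_{n+1}$, and it preserves eigenvalues. After forgetting contractible circles, these eigenvectors correspond in the limit to the invariant prefronts from $\sigma$ to $\beta$. For large $n$, the map $a_n$ removes from each of them exactly one lift of each contractible circle of $s$, so the eigenvalue is $\delta^r$.

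Thus $X_s$ has $(CC^{\mathsf T})(\sigma,\beta)$ non-zero diagonal coefficients, all equal to $\delta^r$. This gives the finiteness assertion and the last assertion. Summing over $s$, we get $h^\circ CC^{\mathsf T}=C\theta C^{\mathsf T}$, and $C$ is unitriangular.
\end{proof}

It remains to change basis on the resting pencils. The assumption in the next statement is temporary, and will be removed in Corollary~\ref{cor:trace}.

\begin{theorem}\label{thm:trace}
Assume that $h(f,\tau f)\in\Lambda_+$ for all fronts $f$ from $\alpha$ to $\beta$. Then all but finitely many of these coefficients vanish, and
\begin{equation}\label{eq:trace}
h(\alpha,\beta)=\sum_fh(f,\tau f).
\end{equation}
\end{theorem}

\begin{proof}
The \emph{skeleton} of a front is the union of its non-closed components. A \emph{block} consists of the fronts whose skeleton lies in a given finite set and whose closed geodesics lie in a given finite set $\mathcal O$ of $\tau$-orbits. We take a block large enough for two conditions to hold. First, $\mathcal O$ contains $\mathcal O_0$ and the orbits of the resting pencils of $\alpha$ and $\beta$. Second, the block contains every front $f$ with $h^\circ(f,\tau f)\ne0$ from some $\alpha'\subset\alpha$ to some $\beta'$, where $\alpha',\beta'$ differ from $\alpha,\beta$ in their resting pencils only. There are finitely many of these, by Proposition~\ref{prop:mixed}.

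We prove~\eqref{eq:trace} with the sum restricted to such a block. This suffices: every front lies in a larger block, and enlarging the block adds elements of $\Lambda_+$ without changing the sum.

Choose representatives $y$ of the orbits in $\mathcal O$. For a front of the block, let $m_n$ be the vector of weights of the geodesics $\tau^ny$. Only finitely many geodesics of the block cross $\gamma_0$. A closed curve created by multiplication with $P(\gamma_0)$ is carried by the compact graph made of $\gamma_0$ and the segments of these geodesics that end on $\gamma_0$ at both ends. So there is an $L$ such that the weights $m_n$ with $|n|\ge L$ take no part in the multiplication. Fix $L'$ much larger than $L$.

Let $u$ be the matrix expressing bands in terms of pencils, and $v$ its inverse. If $h(f,\tau f)\neq0$, then $m_n$ is the vector $m(\alpha)$ of resting weights of $\alpha$ for $n\ge L'$, and $m_n=m(\beta)$ for $n<-L'$. For fronts with this property,
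\[
h(f,\tau f)=\sum_{m',m''}\ \prod_{|n|\le L'}u(m_n,m'_n)\ \cdot h^\circ(f',g')\cdot\prod_{|n|\le L'}v(m''_n,m_{n-1}).
\]
Here $f'$ and $g'$ are obtained from $f$ and $\tau f$ by changing the weights in the range $|n|\le L'$ to $m'$ and $m''$. By Lemma~\ref{lem:normal}(2), no pencil outside $\mathcal O$ can contribute to $g'$, and the total number of non-zero terms is finite.

Sum over $m_n$ for $-L'\le n<L'$. Since $vu=1$, this imposes $m''_{n+1}=m'_n$, and what is left of each term is
\[
u(m(\alpha),m'_{L'})\ h^\circ(f',g')\ v(m''_{-L'},m(\beta)).
\]
We also have $m''_n=m'_n$ for $|n|\ge L$, so $m'$ is constant on $[L,L']$ and on $[-L',-L]$. These intervals are long, so we can extend $m'$ by these constants without creating crossings of geodesics. We obtain a front $f''$ of the block, from some $\alpha'$ to some $\beta'$, with $h^\circ(f',g')=h^\circ(f'',\tau f'')$. Conversely, each front $f''$ with $u(\alpha,\alpha')h^\circ(f'',\tau f'')v(\beta',\beta)\ne0$ arises exactly once. The sum over the block is therefore
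\[
(u\,\theta\,v)(\alpha,\beta)=(u\,C^{-1}h^\circ C\,v)(\alpha,\beta)=h(\alpha,\beta).\qedhere
\]
\end{proof}

\section{Positivity for $I$-bundles}

\subsection{Two reductions}

The \emph{complexity} of a diagram $\gamma\cup\alpha$ is the tuple $(\epsilon,s,c,-a,-m)$, ordered lexicographically, where:
\begin{itemize}
\item $\epsilon$ is $1$ if $\gamma$ is closed and $0$ if it is an arc;
\item $s$ is the number of self-crossings of $\gamma$;
\item $c$ is the number of crossings between $\gamma$ and $\alpha$;
\item $a$ and $m$ are the numbers of arcs and of closed components of $\alpha$ that meet $\gamma$.
\end{itemize}
As $a+m\le c$, this is a well-ordering. The complexity of a pair $(\gamma,\alpha)$ is the least complexity of its diagrams.

The \emph{core} $F'$ of a diagram is defined as follows. Let $\alpha'$ be the union of the components of $\alpha$ that meet $\gamma$, and write $\alpha=\alpha'\sqcup\alpha''$. Take a regular neighborhood of $\gamma\cup\alpha'$ and add the discs bounded by its contractible boundary circles. The resulting surface $F'$ is $\pi_1$-injective and disjoint from $\alpha''$, and $\pi_1(\gamma\cup\alpha')\to\pi_1(F')$ is onto.

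\begin{lemma}\label{lem:core}
Take a diagram of least complexity for a pair that is not inert. Then $\bS_\alpha=\bS_{\alpha'}\sqcup\bS_{\alpha''}$, and $\bS_\omega\sqcup\bS_{\alpha''}$ is a sum of bands for every multicurve $\omega\subset F'$ with endpoints on $\partial F$. Here $\bS_{\alpha'}$ and $\bS_\omega$ are formed in $F'$.
\end{lemma}

\begin{proof}
Let $z$ be a closed component of $\omega$. Suppose that its pencil gains components, or changes type, when we pass from $\omega\subset F'$ to $\omega\sqcup\alpha''\subset F$. The annulus or M\"obius band responsible for this contains a boundary circle of $F'$, which is essential and interior to $F$. Taking the one closest to $z$, we see that either $z$ is parallel to it in $F'$, or $F'$ is a M\"obius band interior to $F$. The latter would make the pair inert. So the pencil of $z$ in $F'$ is annular and can be pushed to $\partial F'$.

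For $\omega=\alpha'$ this would remove crossings, so there is no such $z$. This proves the first claim. In general, each such pencil contributes a factor $S_j(z)$, and Lemma~\ref{lem:inert} gives the second claim.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $F$ is the core of the diagram $\gamma\cup\alpha$. For any $\varphi$ as in Section~3 and any front $f$ with $f\to\tau f$, the pair $(\gamma_0,f\cap W)$ has smaller complexity than this diagram, provided the window $W$ is large enough.
\end{lemma}

\begin{proof}
If two of the $\gamma_n$ meet, then $\gamma_0$ has fewer self-crossings than $\gamma$. So assume that they are disjoint. Represent $f$ as in Lemma~\ref{lem:normal}(1), with $Z$ large. Then $f\cap\gamma_0\subset\ta\cap\gamma_0$, and we are done unless equality holds. In that case $f$ contains every component of $\ta\cap(Z\setminus N)$ that meets $\gamma_0$.

Each component of $\alpha$ with compact lifts has a lift that meets $\gamma_0$ and no $\gamma_n$ with $n<0$. We call it the \emph{preferred} lift. It is a component of $f$.

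Suppose first that some component of $\alpha$ lifts to lines. Along a northbound ray of such a line, the indices of the $\gamma_n$ encountered attain a minimum. After a translation, we get a ray that meets $\gamma_0$ and no $\gamma_n$ with $n<0$. It lies in a non-compact component of $f$. So at least $a+1$ arcs of $f\cap W$ meet $\gamma_0$.

Otherwise, the preferred lifts give $a$ arcs and $m$ closed components of $f$ meeting $\gamma_0$. The preimage of $\gamma\cup\alpha$ is connected, so one of them also meets some $\gamma_n$ with $n>0$. They therefore account for fewer than $c$ of the crossings on $\gamma_0$, and one more component of $f$ meets $\gamma_0$. In both cases the complexity drops.
\end{proof}

\subsection{Bands}

We can now prove the first half of Theorem~\ref{thm:main}. Since $\bS_\omega$ is the product of the bands of its pencils, it is enough to let one pencil act.

\begin{theorem}\label{thm:bands}
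For every top curve $\gamma$ and every multicurve $\alpha$, the element $S_k(\gamma)\bS_\alpha$ is band-positive. Here $k=1$ if $\gamma$ is an arc.
\end{theorem}

\begin{proof}
We argue by induction on the complexity, for all surfaces at once. Inert pairs are covered by Lemma~\ref{lem:inert}. For any other pair, take a diagram of least complexity. By Lemma~\ref{lem:core}, we may assume that $F$ is its core.

Suppose that there is a surjection $\varphi\colon\pi_1(F)\to\Z$, vanishing on $\gamma$ if $\gamma$ is closed. By Lemma~\ref{lem:descent} and induction, all the $h(f,\tau f)$ lie in $\Lambda_+$. Theorem~\ref{thm:trace} then gives the result. If there is no such $\varphi$, only two cases are possible, since closed surfaces with $\chi<0$ have first Betti number at least $2$.

In the first case, $\gamma$ is an arc and $F$ is a disc. By minimality, $\gamma$ is embedded and each arc of $\alpha$ crosses it once. No smoothing contains a circle, so the state sum is already positive.

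In the second case, $\gamma$ is closed and $F$ is an annulus or a M\"obius band. Then $\gamma$ is the core curve of an annulus, which is a component of $\hF$. As the pair is not inert, $\alpha$ contains an essential arc $\alpha_0$. Its lift $J_0$ to this annulus joins the two boundary circles. The Dehn twists $J_j$ of $J_0$ satisfy $\gamma J_j=AJ_{j+1}+A^{-1}J_{j-1}$. Since $\bS_\alpha=J_0\,\bS_{\alpha\setminus\alpha_0}$, we get
\begin{equation}\label{eq:spiral}
S_k(\gamma)\,\bS_\alpha=\sum_{i=0}^kA^{k-2i}J_{k-2i}\,\bS_{\alpha\setminus\alpha_0}.
\end{equation}
The $J_j$ are arcs, so the induction hypothesis applies.
\end{proof}

Applied in windows, this theorem verifies the assumption of Theorem~\ref{thm:trace} for $P=S_k$. By linearity we obtain the following.

\begin{corollary}\label{cor:trace}
Formula~\eqref{eq:trace} holds, as a finite sum, for every polynomial $P$.
\end{corollary}

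The proof of Theorem~\ref{thm:bands} also says what the structure constants count. Fix, for each pair, the choices of diagram, $\varphi$, lifts and windows made there. We define \emph{towers} over $(F,\gamma,\alpha,\beta)$, and their weights, recursively.

If the pair is inert, a tower is an occurrence of $\bS_\beta$ in the sum of Lemma~\ref{lem:inert}, and has weight $1$. Otherwise, a tower consists of a multicurve $\omega$ in the core $F'$, an occurrence of $\bS_\beta$ in $\bS_\omega\sqcup\bS_{\alpha''}$, and one further datum:
\begin{itemize}
\item if $F'$ is a disc, a smoothing of $\gamma\cup\alpha'$ equal to $\omega$, with its Kauffman weight;
\item if $\gamma$ is closed and $F'$ is an annulus or a M\"obius band, an integer $j\in\{k,k-2,\dots,-k\}$ and a tower over $(F',J_j,\alpha'\setminus\alpha_0,\omega)$, whose weight gets multiplied by $A^j$;
\item in all other cases, a front $f$ from $\alpha'$ to $\omega$ with $f\to\tau f$ and a tower over $(W,\gamma_0,f\cap W,\tau f\cap W)$, with the same weight.
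\end{itemize}

\begin{corollary}\label{cor:rule}
There are finitely many towers over $(F,\gamma,\alpha,\beta)$. Their weights are powers of $A$, and add up to the coefficient of $\bS_\beta$ in $S_k(\gamma)\bS_\alpha$.
\end{corollary}

For the one-holed torus of Example~\ref{ex:square}, three fronts contribute. Two of them consist of a pair of lines running from south to north, and give $A^2S_2(y_1)$ and $A^{-2}S_2(y_2)$. The third consists of a line turning around one hole, together with a circle around each hole further south. It gives $\partial$. No negative term is ever written down.

\subsection{Bracelets}

The passage to bracelets rests on a sharpening of Theorem~\ref{thm:bands}.

\begin{proposition}\label{prop:T}
If $\gamma$ is closed and $(\gamma,\alpha)$ is not inert, then $T_k(\gamma)\bS_\alpha$ is band-positive for all $k\geq1$.
\end{proposition}

\begin{proof}
We run the same induction, and may again assume that $F$ is the core. If $F$ is an annulus or a M\"obius band, then~\eqref{eq:spiral} gives
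\[
T_k(\gamma)\bS_\alpha=(A^kJ_k+A^{-k}J_{-k})\,\bS_{\alpha\setminus\alpha_0},
\]
which is band-positive by Theorem~\ref{thm:bands}. Otherwise we use~\eqref{eq:trace} with $P=T_k$. By Lemma~\ref{lem:descent} and induction, $h(f,\tau f)\in\Lambda_+$ unless $(\gamma_0,f)$ is inert.

Suppose that $(\gamma_0,f)$ is inert and $h(f,\tau f)\ne0$. The geodesic $y\subset\tF$ of $\gamma_0$ is simple, and $f$ and $\tau f$ differ at most in the weight of $y$. So the weight of $\tau^ny$ in $f$ is constant for $n\ge0$ and constant for $n<0$. The other components form an invariant front. By Lemma~\ref{lem:invariant}, their geodesics are those of $\ta$ outside the orbit of $y$, and they do not cross $y$.

If the translates of $y$ were pairwise disjoint, $(\gamma,\alpha)$ would thus be inert. So there is a least $r>0$ such that $y$ crosses $\tau^ry$. Both constant weights must then vanish, which gives $f=\ta$ and $\beta=\alpha$. The coefficient $h(\ta,\ta)$ is non-negative unless $y$ is two-sided and $k=2$. In that case it is $-1$, because $T_2=S_2-1$.

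To compensate for this single term, let $g$ be the front obtained from $\ta$ by adding two parallel copies of each of $\tau^{-1}y,\dots,\tau^{-r}y$. These curves are pairwise disjoint by the choice of $r$. We have $\bS_g=\prod_{j=1}^rS_2(\gamma_{-j})\,\bS_{\ta}$, and the $\gamma_n$ commute. Hence
\[
S_2(\gamma_0)\,\bS_g=S_2(\gamma_{-r})\,\bS_{\tau g}=\bS_{\tau g}+T_2(\gamma_{-r})\,\bS_{\tau g}.
\]
The pair $(\gamma_{-r},\tau g)$ is not inert, as $\tau g$ contains $y$. It has smaller complexity than $(\gamma,\alpha)$, since $\gamma_{-r}$ can be drawn without self-crossings and $\gamma$ cannot. So the last term is band-positive. Since $g\ne\tau g$, we conclude that $h(g,\tau g)\in1+\Lambda_+$, and the sum~\eqref{eq:trace} lies in $\Lambda_+$.
\end{proof}

We will use the following result of Arthamonov, Sarafannikov and Solovyev~\cite[Theorem A]{ASS}: on a compact oriented surface, if the product of any two simple closed curves is bracelet-positive, then so is the product of any two bracelets. On an oriented surface, bands are sums of bracelets. So Theorem~\ref{thm:bands} verifies their hypothesis for all oriented surfaces considered here.

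\begin{theorem}\label{thm:bracelets}
For closed multicurves $\omega\subset\hF$ and $\alpha\subset F$, the element $\bT_\omega\bT_\alpha$ is bracelet-positive.
\end{theorem}

\begin{proof}
The orientable case is the result just recalled, so let $F$ be non-orientable. That result still applies to $\hF$. We can write $\bT_\alpha=\bT_{\omega'}\bS_{\mu}$. Here $\mu$ consists of the M\"obius pencils of even weight and the one-sided components of $\alpha$, and $\omega'$ lifts the rest of $\alpha$, pencil by pencil. Expanding $\bT_\omega\bT_{\omega'}$ in $\Sk(\hF)$, we are reduced to proving that $\bT_\omega\bS_\mu$ is bracelet-positive for all closed multicurves $\omega$ and $\mu$.

We use induction on $\ell(\omega)+\ell(\mu)$, where $\ell$ is the total geodesic length. Its values form a discrete set. Smoothing a transverse crossing of geodesics creates corners. So whenever the geodesic diagram of a product has such a crossing, every multicurve in the product is shorter than the sum of the lengths of the factors. There are three cases.

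Suppose that some pencil $\gamma^k$ of $\omega$ is such that $(\gamma,\mu)$ is not inert. Let it act first. By Proposition~\ref{prop:T} we get a band-positive element, and the total length has dropped.

Suppose next that all these pairs are inert, but that the geodesics of two pencils $\gamma^k$ and $\gamma'^{\,l}$ of $\omega$ cross in $F$. Let $\iota$ be the deck involution of $\hF$. The curves $\gamma$ and $\iota\gamma$ have the same crossingless projection, so $T_k(\gamma)\bS_\mu=T_k(\iota\gamma)\bS_\mu$. As $\gamma'$ does not cross $\gamma$ in $\hF$, it crosses $\iota\gamma$. Thus $\bT_{\omega\setminus\gamma^k}\,T_k(\iota\gamma)$ is a $\Lambda_+$-combination of bracelets of $\hF$ shorter than $\omega$, and induction applies.

In the remaining case there are no crossings at all, and Lemma~\ref{lem:inert} concludes.
\end{proof}

Together, Theorem~\ref{thm:bands}, Corollary~\ref{cor:rule} and Theorem~\ref{thm:bracelets} prove Theorem~\ref{thm:main}.

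\end{document}
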